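\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Tr}{Tr}

\title{Multiresolution quantum-classical approach for impurity Green's functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum calculation of a Green's function must prepare a correlated state, propagate it, and read out a matrix element. For the Anderson impurity model (AIM) with $N$ bath levels, the coupled-cluster scheme of Keen \emph{et al.} reaches time $t$ and precision $\varepsilon$ with $\cO(N^5t^{3/2}\varepsilon^{-5/2})$ $T$ gates. It starts from an approximate ground state whose error is not bounded. Recent algorithms control that error at polynomial cost. We show that the exact zero-temperature Green's function can be estimated with $\tO(\Delta^{-11/8}+(t+\Delta^{-1})/\varepsilon)$ gates for any $N$, where $\Delta$ is the gap above the ground multiplet. No trial state is assumed. The bound rests on two results. First, the propagator of any impurity model has a circuit of $\tO(N+t)$ gates, where earlier methods give $\tO(Nt)$. Second, a Gaussian state computed from the bath alone yields a state within $\delta$ of the AIM ground energy after $\tO(\delta^{-11/8})$ gates on polylogarithmically many qubits, with or without a gap.
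\end{abstract}

\section{Introduction}

The impurity Green's function is the quantity that dynamical mean-field theory asks of its solver~\cite{Georges}, and it is a natural target for a quantum computer~\cite{Bauer}. Two costs dominate such a calculation. Generic ground-state preparation needs a trial state with a guaranteed overlap~\cite{LinTong}. Generic time evolution updates every bath level at every step, so its cost contains the product of the bath size and the time.

Keen, Peng, Kowalski, Lougovski and Johnston~\cite{Keen} avoid the first cost by taking the state from a classical coupled-cluster (CC) calculation. For the Anderson impurity model (AIM) their $T$ count is
\begin{equation}\label{eq:old}
\cO\big([1-P_f]^{-1}\sqrt{\Upsilon}\,\varepsilon_s^{-1/2}\varepsilon_m^{-2}\,t^{3/2}N_{\rm bath}^5\big).
\end{equation}
Here $\varepsilon_s$ and $\varepsilon_m$ are the evolution and sampling errors, $P_f$ is a failure probability, and $\Upsilon$ is a Trotter constant. The error of the CC state is not included.

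Rigorous treatments of the state build on the work of Bravyi and Gosset~\cite{BG}. Arunachalam \emph{et al.}~\cite{IBM} and Jiang \emph{et al.}~\cite{Jiang} showed that ground energies and static thermal properties are classically computable in polynomial time. Jiang and Ju~\cite{JJ} gave quantum algorithms for thermal states, gapped ground states and dynamical properties, with cost polynomial in the bath size and inverse temperature and nearly linear in the inverse error. Trowbridge~\cite{Trow} showed that the low-temperature equilibrium Green's function is BQP-complete already for one orbital with a spin-dependent bath. A polynomial quantum algorithm therefore exists, and a general classical one is unlikely. The remaining question is how small the polynomial can be.

We give an algorithm that estimates the zero-temperature Green's function of the AIM to total error $\varepsilon$ with
\begin{equation}\label{eq:new}
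\tO\Big(\Delta^{-11/8}+\frac{t+\Delta^{-1}}{\varepsilon}\Big)
\end{equation}
Clifford and $T$ gates. Here $\Delta$ is a lower bound on the gap above the ground multiplet. The bath size enters only through a classical preprocessing step of nearly linear cost, and the bath spectrum may be arbitrary. If the CC state is kept instead, no gap is needed, and the factor $N_{\rm bath}^5t^{3/2}$ in Eq.~\eqref{eq:old} becomes $N_{\rm bath}+t$.

\section{Methods}

\subsection{The Anderson Impurity Model}

We consider $M$ impurity spin-orbitals $d_\alpha$ and $N$ bath spin-orbitals $c_k$, with
\begin{equation}\label{eq:H}
H=H_{\rm imp}+\sum_{k,l}h_{kl}c_k^\dagger c_l+\sum_{k,\alpha}V_{k\alpha}\big(c_k^\dagger d_\alpha+d_\alpha^\dagger c_k\big),\qquad h={\rm diag}(e_1,\dots,e_N).
\end{equation}
The term $H_{\rm imp}$ is any even Hermitian operator on the impurity. The levels are sorted by energy, which is measured from the chemical potential. We write $v_\alpha\in\mathbb R^N$ for the columns of $V$ and choose units so that
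\[
|e_k|\le1,\qquad \|v_\alpha\|\le1,\qquad\|H_{\rm imp}\|\le1 .
\]
The lowest eigenvalue on the whole Fock space is $E(H)$.

The AIM has $M=2$, $N=2N_{\rm bath}$, the same bath for both spins, and $H_{\rm imp}=e_0(n_\uparrow+n_\downarrow)+Un_\uparrow n_\downarrow$. For $t\ge0$ its spin-averaged retarded Green's function in a ground state $\psi$ is
\begin{equation}\label{eq:G}
G(t)=-2i\langle\psi|\Gamma|\psi\rangle,\qquad
\Gamma=\frac14\sum_{\alpha=\uparrow,\downarrow}\big\{e^{iHt}d_\alpha e^{-iHt},\,d_\alpha^\dagger\big\}.
\end{equation}
We say that the AIM \emph{has gap $\Delta$}, with $0<\Delta\le1$, if its ground space is a single spin multiplet and every other eigenvalue is at least $E(H)+\Delta$. The operator $\Gamma$ commutes with spin rotations. By Schur's lemma, $G(t)$ is then the same in every ground state, so it equals the zero-temperature limit of the thermal Green's function.

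Gate counts include all Clifford and $T$ gates, with unrestricted connectivity. A rotation is synthesized to error $\eta$ with $\cO(\log(1/\eta))$ gates~\cite{RS}. Classical costs count operations on real numbers. We treat $M$ as a constant, and $\tO$ hides powers of logarithms of the displayed quantities, the inverse errors and the inverse failure probability. Logarithms are natural.

\subsection{Compressed Baths}\label{sec:compress}

Call the levels with $e_k\ge0$ the particle branch and the others the hole branch. Put $b_k=c_k$ on the first and $b_k=c_k^\dagger$ on the second. Let $\omega_k=|e_k|$, $\Omega={\rm diag}(\omega_k)$ and $b(x)=\sum_kx_kb_k$, so that $\|b(x)\|=\|x\|$. We fix the additive constant in $H$ so that the bath term is $\sum_k\omega_kb_k^\dagger b_k$. The Fermi sea is the vacuum of the $b_k$.

We have $[b_k,H]=\omega_kb_k+\sum_\alpha V_{k\alpha}O_\alpha$, where $O_\alpha=d_\alpha$ on the particle branch and $O_\alpha=-d_\alpha^\dagger$ on the hole branch. Every ground state therefore satisfies
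\begin{equation}\label{eq:pull}
(D+\omega_k)\,b_k\psi=-\sum_\alpha V_{k\alpha}O_\alpha\psi,\qquad D=H-E(H)\ge0 .
\end{equation}

Let $K\subseteq\mathbb R^N$ be a subspace containing every $v_\alpha$, with projector $P$ and $Q=1-P$. The \emph{compressed model} $H_K$ is obtained by replacing $h$ with $PhP$. It involves only the impurity and the modes in $K$, and it is again of the form~\eqref{eq:H} once $PhP$ is diagonalized.

We call $K$ \emph{split} if it has an orthonormal basis $\{x_i\}$ with each vector supported in one branch. With the same convention for the additive constant,
\begin{equation}\label{eq:diff}
H-H_K=\sum_{k,l}(Q\Omega Q)_{kl}b_k^\dagger b_l+\sum_i\big[b(Q\Omega x_i)^\dagger b(x_i)+{\rm H.c.}\big].
\end{equation}
This gives two facts for split $K$.
\begin{itemize}
\item[(C1)] The right side has zero expectation when the modes outside $K$ are in their vacuum. By the min-max principle, the $i$th eigenvalue of $H_K$ on its own Fock space is at least the $i$th eigenvalue of $H$.
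\item[(C2)] Suppose a ground state of $H$ obeys $\|b(x)\psi\|\le\zeta\|x\|$ for all $x\perp K$ supported in one branch. The first sum in Eq.~\eqref{eq:diff} is nonnegative, and each bracket has expectation at least $-2\zeta$. Hence $E(H_K)\le E(H)+2\zeta\dim K$.
\end{itemize}

We also need to pass between the Jordan--Wigner registers of $H$ and $H_K$. The impurity always comes first in the ordering. Suppose the bath modes form consecutive blocks $I$ of sizes $n_I$, and $K$ has an orthonormal basis with $k_I$ vectors in block $I$. A QR factorization moves these vectors to the front of their block with $\cO(n_Ik_I)$ Givens rotations of neighboring modes. Each rotation is a two-qubit gate~\cite{Kiv}.

Next we move all kept modes ahead of all discarded ones. This multiplies an occupation state by $(-1)^{\sum n_in_j}$, where the sum runs over discarded $i$ preceding kept $j$. One sweep with one ancilla applies the sign: use a CNOT from each discarded qubit to the ancilla and a CZ between the ancilla and each kept qubit, then uncompute the ancilla. The whole \emph{register change} costs
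\begin{equation}\label{eq:change}
\cO\Big(\sum_In_I(k_I+1)\Big)
\end{equation}
two-qubit gates. Afterwards no Jordan--Wigner string of a kept mode passes through a discarded qubit.

\subsection{State Preparation}

Our trial state is mixed. Its overlap is governed by the constant
\begin{equation}\label{eq:kappa}
\kappa=\frac{\frac92\log^22+\log2+\frac{\pi^2}{12}}{2\pi^2}=0.1863\ldots<\frac3{16}.
\end{equation}
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem}
Suppose all $\omega_k$ lie in $[w,1]$, where $0<w<1$. Put $\Lambda=\log(16/w)$ and $z_n=4e^{-\pi^2n/\Lambda}$.

(a) For each branch and each $n\ge1$ there is an explicit subspace $Y_n$ of that branch, of dimension at most $Mn$, such that $\|b(x)\psi\|\le z_n\|x\|$ for every ground state $\psi$ and every $x\perp Y_n$ in the branch.

(b) There is a Gaussian density matrix $\sigma$, computable in time polynomial in the number of modes, such that every ground state satisfies
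\[
\langle\psi|\sigma|\psi\rangle\ge e^{-4}\,8^{-M}(w/16)^{2\kappa M}.
\]
Neither $Y_n$ nor $\sigma$ depends on $H_{\rm imp}$.
\end{lemma}

We combine the lemma with two standard tools. Let a Hamiltonian be block-encoded with normalization $a$, and let a circuit prepare a vector whose projection on the ground space has norm at least $\gamma$. The ground energy can be estimated to error $\delta$ with $\tO(a/\gamma\delta)$ uses of the two circuits, and no gap is required~\cite{LinTong}. An energy filter that is bounded by $1$, exceeds $1/2$ below a threshold, and has modulus at most $\eta'$ beyond a transition region of width $\delta$ takes $\cO((a/\delta)\log(1/\eta'))$ uses of the block encoding~\cite{GSLW,LinTong}.

\begin{theorem}\label{thm:prep}
Let $0<\delta,\eta<1/2$. For every model~\eqref{eq:H} one can produce, with probability at least $1-\eta$, a number $\widehat E$ with $|\widehat E-E(H)|\le\delta$ and a state $\rho$ with $\Tr\rho H\le E(H)+\delta$. The algorithm uses $\tO(\delta^{-1-\kappa M})$ gates on ${\rm polylog}(1/\delta\eta)$ qubits, followed by $\tO(N)$ gates that return to the original basis. Classical preprocessing costs $\tO(N)$.
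\end{theorem}

\begin{proof}
We first open a gap in the bath, as in Refs.~\cite{BG,IBM}. Set $w=\delta/8M$ and raise every $\omega_k<w$ to $w$. This gives a Hamiltonian $\widetilde H\ge H$. Let $L$ be spanned by the unmodified levels and by the projections of the $v_\alpha$ on the modified levels of each branch. Then $\widetilde H_L$ equals $H$, minus the nonnegative bath energy of the modified levels, plus $w$ times the number operator of at most $2M$ modes. By (C1),
\[
E(H)\le E(\widetilde H)\le E(\widetilde H_L)\le E(H)+2Mw=E(H)+\delta/4 .
\]

Next apply Lemma~\ref{lem}(a) to $\widetilde H$. Let $K$ be spanned by the two spaces $Y_n$ and by the two branch components of each $v_\alpha$. Then $K$ is split and $\dim K\le2M(n+1)$. Choose $n=\cO(\log^2(1/\delta))$ so that $2z_n\dim K\le\delta/4$. By (C1) and (C2), the model $H'=\widetilde H_K$ has
\[
E(H)\le E(H')\le E(H)+\delta/2 .
\]
Its bath frequencies still lie in $[w,1]$. It has $\cO(n)$ modes, so its Pauli expansion gives a block encoding whose cost and normalization are polylogarithmic.

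Apply Lemma~\ref{lem}(b) to $H'$. To purify $\sigma$, entangle each of its normal modes with an ancilla and then rotate the modes. The projection of this purification on the ground space of $H'\otimes1$ has norm at least $\gamma$, where $1/\gamma=\cO(\delta^{-\kappa M})$. Estimate $E(H')$ to error $\delta/32$, and call the result $\widehat E$.

Now apply a filter whose transition region is $[\widehat E+\delta/32,\widehat E+\delta/8]$. The filtered vector has norm at least $\gamma/2$, so fixed-point amplitude amplification~\cite{GSLW} normalizes it to error $\eta'$ in $\tO(1/\gamma)$ rounds. Its energy is at most
\[
E(H')+5\delta/32+\cO\big(\|H'\|(\eta'+\eta'^2/\gamma^2)\big).
\]
This is below $E(H')+\delta/4$ for a polynomially small $\eta'$. Both steps cost $\tO(1/\gamma\delta)$ gates.

Finally, append the remaining modes in their vacuum and reverse the register change, using the two branches as blocks. By Eq.~\eqref{eq:change} this costs $\tO(N)$ gates. By (C1) and $H\le\widetilde H$, the energy is at most $E(H)+3\delta/4$. The last $\delta/4$ covers rotation synthesis.
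\end{proof}

\subsection{Time Evolution}\label{sec:time}

During a time $\tau$ the impurity cannot resolve bath energies much closer than $1/\tau$. It therefore interacts with only $\tO(\tau)$ bath modes. We choose these modes so that the space for $\tau/2$ lies inside the space for $\tau$, with a block-diagonal change of basis between them. Halving the time then halves the register.

\begin{theorem}\label{thm:time}
For every model~\eqref{eq:H} and every $t\ge0$, the unitary $e^{-iHt}$ and its controlled version can be implemented to operator-norm error $\varepsilon$ with
\[
(N+t)\,{\rm polylog}\big((N+t)/\varepsilon\big)
\]
gates and polylogarithmically many ancillas. The circuit is computed with $\tO(N+t)$ classical operations.
\end{theorem}

\begin{proof}
\emph{Nested baths.} Fix integers $J,p\ge1$ with $2^J\ge t$. For $0\le j\le J$, divide $[-1,1]$ into $2^j$ equal bins, each containing its left endpoint and the last also containing $1$. The bins have half-width $2^{-j}$. Let $v_{\alpha,I}$ be the part of $v_\alpha$ on the levels in bin $I$, and define
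\[
K_j=\bigoplus_{I\text{ at level }j}{\rm span}\{h^rv_{\alpha,I}:\ 0\le r<p,\ 1\le\alpha\le M\},\qquad K_{J+1}=\mathbb R^N .
\]
Each bin is the union of two bins at the next level, so $K_j\subseteq K_{j+1}$. Write $H_j=H_{K_j}$, and let $h_j$ and $B_j$ be its bath matrix and bath term. Thus $H_{J+1}=H$.

Fix a bin $I$ at level $j$ and put $u=v_{\alpha,I}$. For $i=j,j+1$, the part of $K_i$ supported in $I$ contains $u$ and is invariant under $h_i$. On this subspace the spectrum of $h_i$ lies in $I$. Moreover $h_i^ru=h^ru$ for $r<p$. Expand $e^{ih_js}u$ and $e^{ih_{j+1}s}u$ about the center of $I$. Their Taylor polynomials of degree $p-1$ agree, and each remainder has norm at most $(2^{-j}|s|)^p\|u\|/p!$. Different bins are orthogonal, so
\begin{equation}\label{eq:one}
\big\|(e^{ih_{j+1}s}-e^{ih_js})v_\alpha\big\|\le2/p!\qquad(|s|\le2^j).
\end{equation}

The interaction-picture propagator $S_j(s)=e^{iB_js}e^{-iH_js}$ is generated by
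\[
H_{\rm imp}+\sum_{k,\alpha}\big[(e^{ih_js}v_\alpha)_k\,c_k^\dagger d_\alpha+{\rm H.c.}\big].
\]
By Eq.~\eqref{eq:one}, the generators for $j$ and $j+1$ differ by at most $4M/p!$ in operator norm. Duhamel's formula gives
\begin{equation}\label{eq:S}
\|S_{j+1}(s)-S_j(s)\|\le4Ms/p!\qquad(0\le s\le2^j).
\end{equation}

\emph{Recursion.} Take the least admissible $J$ and put $\tau_j=2^{j-J}t\le2^j$. Let $U_0$ be a circuit for $e^{-iH_0\tau_0}$ with error $\eta_0$. Define
\begin{equation}\label{eq:rec}
X_j=e^{-iB_{j+1}\tau_j}\,e^{iB_j\tau_j}\,U_j\quad(0\le j\le J),\qquad U_{j+1}=X_j^2\quad(0\le j<J).
\end{equation}
If $U_j$ approximates $e^{-iH_j\tau_j}$ to error $\eta_j$, Eq.~\eqref{eq:S} shows that $X_j$ approximates $e^{-iH_{j+1}\tau_j}$ to error $\eta_j+4M\tau_j/p!$. Squaring at most doubles the error. Hence
\[
\|X_J-e^{-iHt}\|\le2^J\eta_0+4Mt(J+1)/p! .
\]
This is at most $\varepsilon/2$ for $\eta_0=2^{-J-2}\varepsilon$ and some $p=\cO(\log((t+2)/\varepsilon))$.

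\emph{Gate count.} The circuit $X_j$ acts on the register of $K_{j+1}$, whose modes are ordered by bins. It changes to the register of $K_j$, applies $U_j$ and $e^{iB_j\tau_j}$, changes back, and applies $e^{-iB_{j+1}\tau_j}$.

For $j<J$, each of the $2^j$ bins contains at most $2Mp$ modes of $K_{j+1}$. The register changes cost $\cO(2^jM^2p^2)$ by Eq.~\eqref{eq:change}. The free evolutions are block diagonal in the same bins, and a free evolution on $n$ consecutive modes costs $\cO(n^2)$ gates~\cite{Kiv}. They therefore obey the same bound. Since $X_j$ is used $2^{J-j}$ times, each level costs $\cO(2^JM^2p^2)$ in total.

For $j=J$, the register changes and $e^{iB_Jt}$ cost $\cO(NMp)$, and $e^{-iB_{J+1}t}$ consists of $N$ phase gates. The full circuit thus has
\[
\cO\big(NMp+J2^JM^2p^2\big)
\]
one- and two-qubit gates and $2^J$ calls to $U_0$, where $2^J\le2(t+1)$.

The Hamiltonian $H_0$ acts on at most $M(p+1)$ modes. It is a sum of $\cO(p^2)$ Pauli strings with bounded coefficients, and $\tau_0\le1$. The truncated Taylor series~\cite{Berry} implements $U_0$ with ${\rm poly}(p,\log(1/\eta_0))$ gates. Synthesizing all rotations to total error $\varepsilon/2$ adds a logarithmic factor, and adding a control costs a constant factor.

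Classically, $K_J$ is found by orthogonalizing at most $Mp$ vectors in each bin. Each coarser $K_j$ is found from $K_{j+1}$ using matrices of size at most $2Mp$. This takes $\tO(N+t)$ operations.
\end{proof}

Table~\ref{tab} compares the result with other methods. In general a circuit for $e^{-iHt}$ must touch every bath qubit, so Theorem~\ref{thm:time} is optimal up to logarithms when $1\le t=\cO(N)$.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\hline
Method & Gate count\\
\hline
Trotter formula with Givens rotations, as costed in~\cite{Keen} & $\tO(\sqrt\Upsilon\,Nt^{3/2}\varepsilon^{-1/2})$\\
Taylor series or qubitization, as costed in~\cite{Keen} & $\tO(N^2t)$\\
Interaction picture~\cite{LW}, or chain form with~\cite{HHKL} & $\tO(Nt)$\\
Truncated chain~\cite{deVega} with~\cite{HHKL}, impurity operators only & $\tO(t^2)$\\
Theorem~\ref{thm:time} & $\tO(N+t)$\\
Theorem~\ref{thm:time} applied to $H_J$, impurity operators only & $\tO(t)$\\
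\hline
\end{tabular}
\caption{Worst-case cost of evolving the AIM for a time $t\ge1$. In the second row the Pauli one-norm of $H$ is taken to be of order $N$.}\label{tab}
\end{table}

\subsection{Measurement}\label{sec:meas}

Consider an AIM with gap $\Delta$ and ground-space projector $\Pi$. We estimate $G(t)$ by amplitude estimation~\cite{BHMT,KOS}, arranged so that the state is prepared only a logarithmic number of times.

Run Theorem~\ref{thm:prep} with $\delta=\Delta/16$. The output has weight at least $15/16$ in the ground space. Phase estimation to accuracy $\Delta/4$, compared with the threshold $\widehat E+\Delta/2$, distinguishes the ground space from its complement. Since $\|H\|=\cO(N)$, it uses $\cO(\log(N/\Delta))$ controlled evolutions, each for a time $\cO(1/\Delta)$. Taking a coherent majority vote and uncomputing implements $2\Pi-1$, with a cost logarithmic in the inverse error. By Theorem~\ref{thm:time} this takes $\tO(N+\Delta^{-1})$ gates. We measure $\Pi$ in this way and repeat the preparation until we obtain a ground state $\psi$.

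Each $d_\alpha$ is the average of the unitaries $d_\alpha+d_\alpha^\dagger$ and $d_\alpha-d_\alpha^\dagger$. Hence $\Gamma$ is an average of sixteen unitaries, each containing two evolutions for time $t$. Let $T_\Gamma$ be the Hadamard test with a uniform superposition over these unitaries. Put $R=T_\Gamma^\dagger P_{\rm acc}T_\Gamma$, where $P_{\rm acc}$ projects on acceptance. With $\widehat\Pi=|0\rangle\langle0|\otimes\Pi$, Schur's lemma gives
\[
\widehat\Pi R\,\widehat\Pi=q\,\widehat\Pi,\qquad q=\tfrac12\big(1+{\rm Re}\langle\psi|\Gamma|\psi\rangle\big).
\]
For $\chi=|0\rangle\otimes\psi$ it follows that $\widehat\Pi\chi=\chi$ and $\widehat\Pi R\chi=q\chi$. On the plane spanned by $\chi$ and $R\chi$, the reflection $2\widehat\Pi-1$ therefore equals the reflection about $\chi$.

Amplitude estimation stays in this plane. From one copy of $\psi$ and $\cO(1/\varepsilon)$ reflections, it finds $q$ to error $\varepsilon/8$ with probability at least $8/\pi^2$~\cite{BHMT}. The imaginary part is treated in the same way, and medians of $\cO(\log(1/\eta))$ runs reduce the failure probability to $\eta$. Implementing every subroutine to polynomially small error adds only logarithms. We obtain $G(t)$ to error $\varepsilon$ with
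\begin{equation}\label{eq:meas}
\tO\Big(\Delta^{-1-2\kappa}+\frac{N+t+\Delta^{-1}}{\varepsilon}\Big)
\end{equation}
gates.

\section{Results}

\subsection{The Exact Green's Function}

The bath size can be removed from Eq.~\eqref{eq:meas} by one classical compression. We bound the error of this step in Sec.~\ref{sec:error}, which completes the proof of our main result.

\begin{theorem}\label{thm:main}
Let an AIM have gap $\Delta$, and let $t\ge0$ and $0<\varepsilon,\eta<1/2$. Given the model parameters and $\Delta$, one can estimate $G(t)$ to error $\varepsilon$ with probability at least $1-\eta$ using
\[
\tO\Big(\Delta^{-1-2\kappa}+\frac{t+\Delta^{-1}}{\varepsilon}\Big)
\]
gates on $\tO(t+\Delta^{-1})$ qubits, where $1+2\kappa<11/8$. Neither bound depends on $N$. Classical preprocessing takes $\tO(N+t+\Delta^{-1})$ operations.
\end{theorem}

The same proof applies separately to the greater and lesser functions. It also applies to any component of the Green's function of a general model~\eqref{eq:H} with a unique ground state and gap $\Delta$. The spin arguments are then unnecessary, and the first term becomes $\Delta^{-1-\kappa M}$.

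\subsection{The Coupled-Cluster Green's Function}

Theorem~\ref{thm:time} also improves Eq.~\eqref{eq:old} on the same input. Up to a known phase and a rescaling of time, Ref.~\cite{Keen} evaluates
\begin{equation}\label{eq:cc}
\sum_{k,l=1}^m\nu_k\mu_l\,\langle\Phi|W_k^\dagger e^{-iHt}W_l|\Phi\rangle .
\end{equation}
The coefficients are known classically. Up to signs, the $W_l|\Phi\rangle$ are distinct occupation states, each differing from the reference $\Phi$ in $\cO(1)$ positions.

The normalized bra and ket can each be prepared with $\tO(m+N)$ gates. Load the coefficients into an index register and apply the $\cO(1)$ bit flips belonging to each index. Then count the flipped bits. This count and the $\cO(1)$ listed positions identify each index, so the index and the counter can be uncomputed. A Hadamard test with a single evolution, followed by amplitude estimation, gives Eq.~\eqref{eq:cc} to error $\varepsilon$ with
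\begin{equation}\label{eq:cccost}
\tO\big((m+N+t)(1+\|\mu\|_2\|\nu\|_2/\varepsilon)\big)
\end{equation}
gates. Equation~\eqref{eq:old} assumes $m=\cO(N)$, and there the normalization of the coefficients enters through $P_f$.

\section{Discussion}

\subsection{Advantages over Earlier Methods}

Compared with Ref.~\cite{Keen}, Theorem~\ref{thm:main} bounds the error relative to the true ground state, and Eq.~\eqref{eq:cccost} lowers the exponents of $N$, $t$ and $1/\varepsilon$ from $5$, $3/2$ and $5/2$ to one. For a discretized metallic bath the gap typically shrinks with the level spacing, so $N$ returns through $\Delta$. If $\Delta$ is of order $1/N$, Theorem~\ref{thm:main} gives $\tO(N^{11/8}+(N+t)/\varepsilon)$.

The closest rigorous quantum solver is that of Jiang and Ju~\cite{JJ}. It already uses a Gaussian guiding state with inverse-polynomial overlap, and it already attains the $1/\varepsilon$ scaling by reusing the prepared state. Its main theorems give polynomials of unstated degree in the bath size and inverse temperature, on $\tO(N)$ qubits. The classical ground-energy algorithm of Ref.~\cite{IBM} has cost ${\rm poly}(N)\,\delta^{-\cO(M)}$. To our knowledge, the additive cost $N+t$, the explicit subquadratic exponent for AIM state preparation, and the resulting bound~\eqref{eq:new} are new. Reference~\cite{JJ} covers finite temperature and arbitrary ground-state degeneracy, which Theorem~\ref{thm:main} does not. Theorem~\ref{thm:time} holds on every state and can be used in those settings too.

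Several ingredients have precedents. Bravyi and Gosset~\cite{BG} derived exponential decay of ground-state occupations from rational approximation. Lemma~\ref{lem}(a) obtains a sharper constant by applying the displacement-rank argument of Beckermann and Townsend~\cite{BT} to Eq.~\eqref{eq:pull}. Polynomial bath discretizations are standard for real-time evolution~\cite{deVega}, and Refs.~\cite{IBM,Jiang} use Krylov spaces in one fixed set of logarithmic bands. Our nested spaces are Alpert's multiwavelet spaces~\cite{Alpert} for the hybridization measure. The exchange of time resolution for frequency resolution comes from classical butterfly algorithms~\cite{CDY}. The forward and backward evolutions in Eq.~\eqref{eq:rec} resemble the spatial decomposition of Haah \emph{et al.}~\cite{HHKL}.

\subsection{Error Analysis and Gate Count Scaling}\label{sec:error}

We now prove Theorem~\ref{thm:main}. Let $J$ be the least integer with $2^J\ge\max(t,2/\Delta)$, and form $K_J$ and $H_J$ as in Sec.~\ref{sec:time}. Since $J\ge1$, zero is a bin boundary and $K_J$ is split. The construction is the same for both spins, so $H_J$ is again an AIM. We compare the ground states and the dynamics of $H$ and $H_J$.

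\emph{Ground energy.} A single spin multiplet has definite fermion parity. The vectors $b_k\psi$ and $O_\alpha\psi$ lie in the opposite parity sector, where $D\ge\Delta$. Equation~\eqref{eq:pull} gives
\[
b_k\psi=-\sum_\alpha V_{k\alpha}(D+\omega_k)^{-1}O_\alpha\psi .
\]
Let $\bar\omega$ be the absolute value of the center of the bin containing $e_k$. Then $|\omega_k-\bar\omega|\le\Delta/2$, and on this sector
\[
\Big\|(D+\omega_k)^{-1}-\sum_{r<p}(\bar\omega-\omega_k)^r(D+\bar\omega)^{-r-1}\Big\|\le\frac{2^{1-p}}{\Delta}.
\]
If $x\perp K_J$, then $\sum_{k:\,e_k\in I}x_kV_{k\alpha}\omega_k^r=0$ for every bin $I$ and every $r<p$. The polynomial part therefore drops out of $b(x)\psi$. The Cauchy--Schwarz inequality gives $\|b(x)\psi\|\le M2^{1-p}\|x\|/\Delta$. By (C1), (C2) and $\dim K_J\le Mp2^J$,
\[
0\le E(H_J)-E(H)\le\xi,\qquad \xi=4M^2p\,2^{J-p}/\Delta .
\]
Choose $p=\cO(\log((t+\Delta^{-1})/\varepsilon))$ so that
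\begin{equation}\label{eq:p}
\xi\le(\varepsilon/32)^2\Delta,\qquad 16Mt/p!\le\varepsilon/4 .
\end{equation}

\emph{Ground state and gap.} Let $\phi$ be a ground state of $H_J$ with definite total spin, extended by the vacuum of the discarded modes. That vacuum is a spin singlet. By (C1), $\phi$ has energy at most $E(H)+\xi$ under $H$, so its weight outside the ground space of $H$ is at most $\xi/\Delta$. It follows that $\|\phi-\psi\|\le\sqrt{2\xi/\Delta}$ for some ground state $\psi$ of $H$, and that $\phi$ and $\psi$ have the same total spin.

The two multiplets thus have the same dimension $g$. By (C1), eigenvalue number $g+1$ of $H_J$ is at least $E(H)+\Delta$. Hence the ground space of $H_J$ is one multiplet, and $H_J$ has gap $\Delta/2$.

\emph{Dynamics.} The bath terms commute with $d_\alpha$, so $e^{iH_jt}d_\alpha e^{-iH_jt}=S_j(t)^\dagger d_\alpha S_j(t)$. By Eq.~\eqref{eq:S} with $j=J$, the operators $\Gamma$ of the two models differ by at most $8Mt/p!$. Using $\|\Gamma\|\le1$ and Eq.~\eqref{eq:p}, the Green's function $G_J$ of $H_J$ satisfies
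\[
|G(t)-G_J(t)|\le4\sqrt{2\xi/\Delta}+16Mt/p!<\varepsilon/2 .
\]

\emph{Total cost.} The model $H_J$ is computed classically with $\tO(N+t+\Delta^{-1})$ operations. It has at most $Mp2^J=\tO(t+\Delta^{-1})$ bath modes, and $p$ and $J$ do not depend on $N$. Apply Sec.~\ref{sec:meas} to $H_J$ with gap $\Delta/2$ and error $\varepsilon/2$. Equation~\eqref{eq:meas} then gives the gate count in Theorem~\ref{thm:main}. The circuit uses the register of $H_J$ and polylogarithmically many ancillas. \hfill$\square$

\section{Conclusions}

Organizing the bath by frequency resolution makes the cost of impurity time evolution additive in the bath size and the time. A Gaussian trial state of controlled entropy removes the need for a CC ansatz or an overlap assumption. Together these give the zero-temperature Green's function of the AIM with $\tO(\Delta^{-11/8}+(t+\Delta^{-1})/\varepsilon)$ gates. When $\varepsilon\le\Delta^{3/8}$ the second term dominates, and the cost is nearly linear in $t+\Delta^{-1}$ and in $1/\varepsilon$.

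Our bounds are asymptotic, and we have not optimized their logarithmic factors or tested the circuits numerically. We do not know whether the exponent $1+2\kappa$ can be lowered to one, or whether thermal states can be prepared with a similarly small exponent.

\appendix
\section{Finding the Subspaces $Y_n$ and the Trial State $\sigma$}\label{app}

We prove Lemma~\ref{lem}. Fix a nonempty branch with $\ell$ levels, and restrict $\Omega$ and the $v_\alpha$ to it.

\subsection*{Part (a)}

We use the following bound on Zolotarev numbers~\cite{BT}. Let $a_1<a_2<a_3<a_4$ have cross-ratio
\[
\theta=\frac{(a_3-a_1)(a_4-a_2)}{(a_4-a_1)(a_3-a_2)} .
\]
There is a real rational function $r=f/g$ with $\deg f,\deg g\le n$, given explicitly by elliptic functions, such that
\[
\frac{\sup_{[a_1,a_2]}|r|}{\inf_{[a_3,a_4]}|r|}\le4\exp\Big(-\frac{\pi^2n}{\log16\theta}\Big).
\]
The map $z\mapsto1/(2-z)$ sends $[-\infty,0]$ and $[w,1]$ to two such intervals, with $\theta=1/w$. After composing with this map we may therefore take
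\begin{equation}\label{eq:zol}
\sup_{(-\infty,0]}|r|\ \le\ z_n\inf_{[w,1]}|r| ,
\end{equation}
where $g$ has no zero in $(-\infty,0]$ and $f$ has no zero in $[w,1]$. Define
\[
Y_n={\rm span}\{\Omega^if(\Omega)^{-1}v_\alpha:\ 0\le i<n,\ 1\le\alpha\le M\}.
\]

Let $A$ be the linear map $x\mapsto b(x)\psi$. It has $\|A\|\le1$, and Eq.~\eqref{eq:pull} reads
\[
A\Omega+DA=-\sum_\alpha(O_\alpha\psi)\,v_\alpha^{\mathsf T}.
\]
The polynomial $g(y)f(z)-f(y)g(z)$ is divisible by $z-y$, and the quotient has degree less than $n$ in $z$. Substitute left multiplication by $-D$ for $y$ and right multiplication by $\Omega$ for $z$. Applying the result to $A$ gives
\[
g(-D)Af(\Omega)-f(-D)Ag(\Omega)=\sum_{i<n}\sum_\alpha\varphi_{i\alpha}\,v_\alpha^{\mathsf T}\Omega^i
\]
for some vectors $\varphi_{i\alpha}$. If $x\perp Y_n$, the right side annihilates $f(\Omega)^{-1}x$. Hence
\[
Ax=r(-D)\,A\,r(\Omega)^{-1}x .
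\]
Since $D\ge0$, Eq.~\eqref{eq:zol} gives $\|Ax\|\le z_n\|x\|$.

\subsection*{Part (b)}

Let $C_{kl}={\rm Re}\langle\psi|b_k^\dagger b_l|\psi\rangle$, and let $Q_n$ project on the complement of $Y_n$ in the branch. By part (a), $C$ belongs to the compact convex set
\[
\mathcal C=\{C=C^{\mathsf T}:\ 0\le C\le1,\quad Q_nCQ_n\le z_n^2Q_n\ \text{ for }1\le n\le\ell\}.
\]
This set depends only on the bath. For a real symmetric matrix $W$ with $0\le W\le\log\ell$, define
\[
\sigma_W=\frac{\exp\big(-\sum_{k,l}W_{kl}b_k^\dagger b_l\big)}{\det(1+e^{-W})},\qquad
F(W,C)=\Tr WC+\Tr\log(1+e^{-W}).
\]
Then $-\langle\psi|\log\sigma_W|\psi\rangle=F(W,C)$. The function $F$ is convex in $W$ and affine in $C$, so the minimax theorem gives
\begin{equation}\label{eq:minimax}
\min_W\max_{C\in\mathcal C}F=\max_{C\in\mathcal C}\min_WF .
\end{equation}

To bound the right side, fix $C$ with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and choose $W$ diagonal in the same basis. Write $s(u)=-u\log u-(1-u)\log(1-u)$. For an eigenvalue $\lambda$, choose the corresponding eigenvalue of $W$ as follows.
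\begin{itemize}
\item If $\lambda\ge1/2$, take $0$. The contribution to $F$ is $\log2$.
\item If $1/(\ell+1)\le\lambda<1/2$, take $\log((1-\lambda)/\lambda)$. The contribution is $s(\lambda)$.
\item If $\lambda<1/(\ell+1)$, take $\log\ell$. The contribution is at most $s(\lambda)+1/\ell$.
\end{itemize}
The min-max principle gives $\lambda_{Mn+1}\le z_n^2$, and $s$ increases on $[0,1/2]$. Therefore
\begin{align*}
\min_WF&\le1+M\sum_{n\ge0}s\big(\min\{\tfrac12,\,16e^{-2\pi^2n/\Lambda}\}\big)\\
&\le1+M\log2+\frac{M\Lambda}{2\pi^2}\Big[\log32\,\log2+\int_0^{1/2}\frac{s(u)}u\,du\Big].
\end{align*}
In the second line we kept the term $n=0$ and bounded the remaining nonincreasing terms by an integral. The last integral equals
\[
\log2+{\rm Li}_2(\tfrac12)=\log2+\frac{\pi^2}{12}-\frac12\log^22 .
\]
By Eq.~\eqref{eq:kappa}, the value of Eq.~\eqref{eq:minimax} is thus at most $1+M\log2+M\kappa\Lambda$.

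The left side of Eq.~\eqref{eq:minimax} is a convex minimization over $\ell\times\ell$ matrices, and its inner maximum is a semidefinite program. The set $\mathcal C$ contains a ball of radius $e^{-\cO(\ell)}$. The ellipsoid method therefore finds, in time polynomial in $\ell$, a matrix $W$ within $1$ of the optimum. This single $W$ satisfies
\[
F(W,C)\le2+M\log2+M\kappa\Lambda\qquad\text{for all }C\in\mathcal C .
\]

Let $\sigma$ be the product of the maximally mixed impurity state and the states $\sigma_W$ of the two branches. Jensen's inequality, applied to the spectral measure of $\log\sigma$ in $\psi$, gives
\[
\langle\psi|\sigma|\psi\rangle\ \ge\ e^{\langle\psi|\log\sigma|\psi\rangle}\ \ge\ e^{-4-3M\log2-2M\kappa\Lambda}=e^{-4}\,8^{-M}(w/16)^{2\kappa M}.
\]
This proves the lemma. \hfill$\square$

\end{document}
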